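\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\m}{\mathrm{m}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Hypocoercivity without refreshment: optimal worst-case convergence rates for the Zig-Zag process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
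We prove quantitative convergence of the canonical Zig-Zag process, which has no velocity refreshment, for every target on $\R^d$ whose potential has bounded derivatives of order two and higher. No convexity, drift or non-degeneracy condition is needed, and the bounds are polynomial in $d$. If the target satisfies a weak Poincar\'e inequality with rate function $\alpha$, then accuracy $r$ is reached in time $\alpha(r)^{3/2+\varepsilon}$, up to logarithms. The exponent $3/2$ is optimal. Consequently the polynomial order of convergence of the process always lies between $2/3$ and $2$ times that of the overdamped Langevin diffusion, and both extremes occur. We also find the optimal stretched-exponential exponents. In particular, a Poincar\'e inequality does not imply exponential convergence: for bounded gradients the worst-case rate is $\exp(-t^{1/2+o(1)})$.
\end{abstract}

\section{Introduction}

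The Zig-Zag process \cite{BFR} is a piecewise-deterministic Markov process (PDMP) used to sample from a probability density $\pi=e^{-U}$ on $\R^d$. It moves with a velocity $v\in\{-1,1\}^d$ and, in its canonical form, changes the sign of $v_j$ at rate $(v_j\partial_jU)_+$. One of its attractions is that it remains ergodic without any further randomization, or \emph{refreshment}, of the velocity \cite{BRZ}. There is then no refreshment rate to tune.

The quantitative theory of PDMPs has not covered this canonical process. That theory rests on hypocoercivity \cite{DMS,ADNR}, whose starting point is that the symmetric part of the generator equilibrates the velocity at every position. This property is supplied by refreshment. For the canonical process, the dissipation acting on $v_j$ has strength $|\partial_jU|$. This coefficient always has zeros, may vanish on large open sets, and tends to zero at infinity for the usual heavy-tailed targets.

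Heavy tails are naturally described by a weak Poincar\'e inequality \cite{RW}:
\begin{equation}\label{eq:wpi}
\Var_\pi(g)\le \alpha\,\pi(|\nabla g|^2)+r\|g\|_\osc^2\qquad\text{for all bounded Lipschitz }g,
\end{equation}
where $\alpha=\alpha(r)\ge1$. Under \eqref{eq:wpi} the overdamped Langevin diffusion reaches accuracy of order $r$ in time $\alpha(r)\log(1/r)$. Andrieu, Dobson and Wang \cite{ADW} obtained the time $\alpha(r)^2\log(1/r)$ for PDMPs whose refreshment rate is bounded below. Their bound becomes void as that rate tends to zero.

The aim of this paper is to determine what \eqref{eq:wpi} implies when there is no refreshment at all. Suppose that $U$ has bounded derivatives, and let $R\ge\sqrt\alpha$ be the radius of a box carrying all but mass $r$ of the target. We show that, for every $\varepsilon>0$, the canonical process reaches accuracy of order $r$ in a time of order
\begin{equation}\label{eq:informal}
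(R\,\alpha)^{1+\varepsilon}\log(1/r).
\end{equation}
Up to a logarithm $R$ can be taken to be $\sqrt\alpha$, so this time is roughly $\alpha^{3/2}$. We also construct targets which show that the resulting rates cannot be improved, apart from the loss of $\varepsilon$.

The exponent $3/2$ has a simple origin. Consider a flat room of side $R$ with walls of unit thickness, so that $\alpha$ is of order $R^2$. The process follows an almost periodic orbit. Each bounce shifts its phase by a random amount of order one, so it takes $R^2$ bounces, and time $R^3$, to forget the phase. Our upper bound says that no smooth target, in any dimension, does substantially worse.

\subsection{Contribution}

The main results are Theorem \ref{thm:main} (upper bound) and Theorem \ref{thm:sharp} (optimality). Theorem \ref{thm:main} also shows that the canonical process mixes in polynomial time from a warm start whenever $U$ has bounded Hessian and $\pi$ satisfies a Poincar\'e inequality. We now relate these results to the literature.

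The closest work on the canonical process is that of Bierkens, Roberts and Zitt \cite{BRZ}. They prove ergodicity when $U$ has a non-degenerate local minimum and satisfies a growth condition. They prove exponential ergodicity, without explicit constants, under conditions which include $|\nabla U|\to\infty$, and they leave heavier tails open. In dimension one, the spectrum is studied in \cite{BVL} and the exact polynomial order for Student targets is found in \cite{VR}. Faster convergence on heavy tails can be obtained by modifying the dynamics \cite{VR2,MN}.

Explicit rates in general dimension are given in \cite{ADNR,LW,EGHLM,LL} in the exponential regime, and in \cite{ADW} under \eqref{eq:wpi}. All of these need refreshment. The analogous results for kinetic Langevin dynamics \cite{BSWW} need friction. We know of no earlier bound for the canonical process in terms of a functional inequality for the target alone. In the other direction, a lift of a diffusion can accelerate it by at most a square root \cite{EL}, also in the subgeometric regime \cite{GRW}. This is the easy half of Corollary \ref{cor:compare}. The new half identifies the largest possible slow-down.

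Our proof borrows three ideas. From \cite{AAMN,LW} we take the use of time-integrated inequalities. From the theory of kinetic equations with degenerate collisions \cite{HKL,DHHM} we take the idea of following trajectories to places where dissipation is active. That theory assumes a geometric control condition, whereas we make no assumption on where $\nabla U$ vanishes. From the work of John and Str\"omberg on BMO \cite{Str} we take the use of oscillations which ignore a small exceptional set.

The new ingredient is as follows. We move a short segment parallel to the $i$th axis rigidly with the process. This stops being possible either because $v_i$ flips, or because some rate $(v_j\partial_jU)_+$ varies along the segment. In the second case $\partial_i\partial_jU$ is not small. By symmetry of the Hessian, $\partial_iU$ is then not small on nearby segments. So whichever way the coupling fails, the dissipation at that place controls the oscillation of the semigroup along the segment.

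As in \cite{ADW}, convergence is measured from $\mathrm L^\infty$ to $\mathrm L^2$, and we do not treat deterministic initial conditions. The powers of $d$ have not been optimized.

\subsection{Notation}

\begin{itemize}
\item $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, $\ell^1$ and maximum norms, and $e_1,\dots,e_d$ is the standard basis.
\item $U_j=\partial_jU$, and $\|\nabla^kU\|$ is the supremum over $\R^d$ of the Euclidean operator norm of the $k$th derivative.
\item $\|f\|_\osc=\sup f-\inf f$.
\item $C,c$ are positive universal constants and $C_k,c_k$ depend only on $k$. Their values may change from line to line.
\end{itemize}

\subsection{PDMP notation}

Let $\V=\{-1,1\}^d$ carry the uniform probability $\nu$, and put $\E=\R^d\times\V$ and $\mu=\pi\otimes\nu$. The norm of $\mathrm L^2(\mu)$ is $\|\cdot\|_2$. We identify $A\subset\R^d$ with $A\times\V$, and for $z=(x,v)$ we write $z+y=(x+y,v)$. Let $F_jv$ be $v$ with its $j$th sign changed, and let $\Delta_jf(x,v)=f(x,F_jv)-f(x,v)$. The canonical Zig-Zag process $Z_t=(X_t,V_t)$ has generator
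\[
\mathcal Lf=v\cdot\nabla_xf+\sum_{j=1}^d\lambda_j\Delta_jf,\qquad \lambda_j(x,v)=(v_jU_j(x))_+ .
\]
We construct it from independent Poisson measures $\mathsf N_1,\dots,\mathsf N_d$ of unit intensity on $(0,\infty)^2$. The position solves $\dot X_t=V_t$, and the $j$th velocity flips at time $t$ if $\mathsf N_j$ has an atom $(t,y)$ with $y\le\lambda_j(Z_{t-})$. The speed is bounded and the rates are locally bounded, so there is no explosion. The measure $\mu$ is invariant \cite{BFR,BRZ}.

Let $(P_t)$ be the semigroup, and let $\F$ be the set of measurable $f$ with $\mu(f)=0$ and $\|f\|_\osc\le1$. Then $P_t\F\subset\F$. We study the non-increasing function
\[
\xi(t)=\sup_{f\in\F}\|P_tf\|_2^2 .
\]
If the law of $Z_0$ is at most $M_0\mu$, then the law of $Z_t$ is within $(M_0\xi(t))^{1/2}$ of $\mu$ in total variation. Finally, the \emph{dissipation} of a function $f$ is
\[
\D f=\sum_{j=1}^d|U_j|\,(\Delta_jf)^2 .
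\]

\section{Assumptions}

There is a single assumption on the target. The `Conditions' of Section \ref{sec:abstract} are intermediate statements, which will be verified in Section \ref{sec:ZZ}.

\begin{assumption}\label{ass}
$\pi=e^{-U}$ is a probability density and, for some integer $k\ge2$, we have $U\in\mathrm C^k(\R^d)$, $\|\nabla^2U\|\le1$ and $\|\nabla^kU\|\le1$.
\end{assumption}

The value $1$ is a normalization. Dilating space and time by the same factor maps Zig-Zag processes to Zig-Zag processes, so any finite bounds reduce to these. We call $U$ \emph{regular} if it is smooth and each derivative of order at least two is bounded. A regular potential satisfies Assumption \ref{ass} for any given $k$ after a dilation.

\begin{example}\label{ex:targets}
Up to an additive constant, the following potentials are regular and have bounded gradient.
\begin{enumerate}
\item $U(x)=\frac12(d+p)\log(1+|x|^2)$ with $p>0$.
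\item $U(x)=(1+|x|^2)^{\delta/2}$ with $0<\delta\le1$.
\item The posterior potential of a logistic regression, or of a linear regression with Student errors of known scale, under Student or Cauchy priors.
\end{enumerate}
\end{example}

We record two standard lemmas.

\begin{lem}\label{lem:score}
Under Assumption \ref{ass}, let $B\ge1$ and $0<h\le1/(dB)$.
\begin{enumerate}
\item $\pi(U_j^2)\le1$ for each $j$, and $\pi(|\nabla U|_\infty>B)\le2de^{-B^2/2}$.
\item Let $A\subset\{|\nabla U|_\infty\le B+4\}$ and $|y|_\infty\le3h$. Then $|\nabla U|_\infty\le8B$ on $A+y$, and for measurable $H\ge0$,
\begin{equation}\label{eq:shift}
\int_AH(x+y)\dif\pi(x)\le C\int_{A+y}H\dif\pi .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Integrating $e^{-U(x-te_j)}\ge e^{-U(x)+tU_j(x)-t^2/2}$ gives $\pi(e^{tU_j})\le e^{t^2/2}$ for all real $t$, which implies (a). For $x\in A$, on the segment from $x$ to $x+y$ we have $|\nabla U|_\infty\le B+4+3\sqrt d\,h\le8B$. Hence $|U(x+y)-U(x)|\le24dBh\le24$, which gives (b).
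\end{proof}

The next lemma is the usual concentration estimate; see \cite{RW,BCR}.

\begin{lem}\label{lem:tail}
Suppose \eqref{eq:wpi} holds for a pair $(\alpha,r)$, and let $\bar x_i$ be the median of $x_i$ under $\pi$. Then $\pi(|x_i-\bar x_i|>2n\sqrt\alpha)\le2^{-n}+8r$ for every integer $n\ge0$.
\end{lem}

\begin{proof}
Let $p_n=\pi(x_i>\bar x_i+2n\sqrt\alpha)$ and $g=\min\{1,((x_i-\bar x_i)/(2\sqrt\alpha)-n)_+\}$. Since $g$ vanishes on a set of probability at least $1/2$, we have $\Var_\pi(g)\ge\pi(g^2)/2\ge p_{n+1}/2$. So \eqref{eq:wpi} gives $p_{n+1}\le p_n/2+2r$, and $p_n\le2^{-n-1}+4r$. The left tail is treated in the same way.
\end{proof}

\section{Abstract result}\label{sec:abstract}

In this section Assumption \ref{ass} holds, and $(P_t)$ may be any Markov semigroup on $\E$ which preserves $\mu$.

\begin{condition}\label{cond:wpi}
The numbers $r\in[0,1/32]$ and $\alpha\ge1$ satisfy \eqref{eq:wpi}. Moreover $R\ge\sqrt\alpha$, $B\ge1$ and $0<h\le1/(dB)$.
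\end{condition}

\noindent With these parameters we associate
\begin{align*}
\Omega&=\{|\nabla U|_\infty\le B+2\},& K&=\Omega\cap\{|x|_\infty\le3R\},\\
\beta&=\pi(|\nabla U|_\infty>B)^{1/2},& \omega&=\pi(|x|_\infty>R).
\end{align*}

\begin{condition}\label{cond:diss}
For every $f\in\F$, $\int_0^\infty\mu(\D P_tf)\dif t\le2\|f\|_2^2$.
\end{condition}

\noindent Given $f\in\F$ and $T\ge1$, we write throughout
\[
u_s=P_{T+1-s}f,\qquad -1\le s\le T+1 .
\]
The last condition takes the place of coercivity in the velocity. It says that small spatial increments of $u_s$ are square integrable in time.

\begin{condition}\label{cond:smooth}
There are $M\ge1$ and $\gamma\ge0$ with the following property. For every $f\in\F$ and $T\ge1$ there are measurable functions $S_1,\dots,S_d\ge0$ on $[0,T]\times\E$ such that
\begin{equation}\label{eq:pointwise}
|u_s(z+\theta e_i)-u_s(z)|\le S_i(s,z)+S_i(s,z+\theta e_i)\qquad\text{for }|\theta|\le h,
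\end{equation}
and
\begin{equation}\label{eq:integrated}
\sum_{i=1}^d\int_0^T\!\!\int_KS_i^2\dif\mu\dif s\le M\big(\|f\|_2^2+\gamma T\big).
\end{equation}
\end{condition}

\begin{thm}\label{thm:abstract}
Assume Conditions \ref{cond:wpi}, \ref{cond:diss} and \ref{cond:smooth}, and put $\Theta=d\alpha M/h^2$. Then for all $t\ge0$,
\[
\xi(t)\le2^{-\lfloor t/(C\Theta)\rfloor}+C\mathcal R,\qquad\text{where }\mathcal R=\Theta\gamma+d(r+\omega+\alpha\beta^2).
\]
\end{thm}

\begin{proof}
Fix $f\in\F$, $T\ge1$ and $s\in[0,T]$. Write $u=u_s$ and $\mathcal S=\sum_i\int_KS_i(s,\cdot)^2\dif\mu$. Gradients are taken in $x$.

\emph{Step 1: regularization.} Define
\begin{gather*}
g(z)=h^{-d}\int_{[-h/2,h/2]^d}u(z+y)\dif y,\\
\chi=\min\{1,(2-|x|_\infty/R)_+\}\cdot\min\{1,(B+1-|\nabla U|_\infty)_+\}.
\end{gather*}
The function $g$ is Lipschitz and $|g|\le1$. The derivative $\partial_ig$ is $h^{-1}$ times the average increment of $u$ between two opposite faces of the cube. Also $u(z+y)-u(z)$ is a sum of $d$ increments, one in each coordinate direction. When $\chi(x)>0$, all points involved lie in $K$. Thus \eqref{eq:pointwise}, Jensen's inequality and \eqref{eq:shift} give
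\begin{equation}\label{eq:g}
\|\chi\nabla g\|_2^2\le Ch^{-2}\mathcal S,\qquad\|\chi(u-g)\|_2^2\le Cd\,\mathcal S .
\end{equation}
Let $\phi=\chi g$. We have $\pi(\chi\ne1)\le\omega+\beta^2$ and $\pi(|\nabla\chi|^2)\le2(R^{-2}\omega+\beta^2)$. Since $\alpha\le R^2$,
\begin{equation}\label{eq:phi}
\begin{aligned}
\|u-\phi\|_2^2&\le C(d\,\mathcal S+\omega+\beta^2),\\
\alpha\|\nabla\phi\|_2^2&\le C(\alpha h^{-2}\mathcal S+\omega+\alpha\beta^2).
\end{aligned}
\end{equation}

\emph{Step 2: the position.} Let $\bar\phi(v)=\pi(\phi(\cdot,v))$. Applying \eqref{eq:wpi} for each $v$ gives
\begin{equation}\label{eq:position}
\|\phi-\bar\phi\|_2^2\le\alpha\|\nabla\phi\|_2^2+4r .
\end{equation}

\emph{Step 3: the velocity.} Fix $i$ and $v$, and put $\psi=\Delta_i\phi(\cdot,v)$, a compactly supported Lipschitz function. Let $\ell(x)$ be $x_i-\bar x_i$ truncated at $\pm4\sqrt\alpha$. Then $0\le\partial_i\ell\le1$, and $\pi(\partial_i\ell)\ge1/2$ by Lemma \ref{lem:tail} with $n=2$. Integration by parts gives
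\[
\pi(\psi\,\partial_i\ell)=\pi(\ell\psi U_i)-\pi(\ell\,\partial_i\psi).
\]
By the Cauchy--Schwarz inequality and $\pi(|U_i|)\le1$, it follows that
\[
\tfrac12|\pi(\psi)|\le\Var_\pi(\psi)^{1/2}+4\sqrt\alpha\Big(\pi(|U_i|\psi^2)^{1/2}+\pi\big((\partial_i\psi)^2\big)^{1/2}\Big).
\]
Here $\pi(\psi)=\Delta_i\bar\phi(v)$. We square, average over $v$ and sum over $i$. The Poincar\'e inequality on the discrete cube, $\Var_\nu(\bar\phi)\le\frac14\sum_i\nu((\Delta_i\bar\phi)^2)$, then yields
\begin{equation}\label{eq:velocity}
\Var_\nu(\bar\phi)\le C\big(d\|\phi-\bar\phi\|_2^2+\alpha\|\nabla\phi\|_2^2+\alpha\,\mu(\D\phi)\big).
\end{equation}
Write $\phi=\chi u+\chi(g-u)$, and note that $|U_i|\le B+1$ where $\chi>0$. By \eqref{eq:g},
\[
\mu(\D\phi)\le2\mu(\D u)+Cd^2B\,\mathcal S\le2\mu(\D u)+Ch^{-2}\mathcal S .
\]

\emph{Step 4: conclusion.} As $\mu(u)=0$,
\[
\|u\|_2^2\le2\|u-\phi\|_2^2+2\|\phi-\bar\phi\|_2^2+2\Var_\nu(\bar\phi).
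\]
Combining this with \eqref{eq:phi}--\eqref{eq:velocity}, we obtain
\[
\|u_s\|_2^2\le C\big(d\alpha h^{-2}\mathcal S+\alpha\,\mu(\D u_s)+d(r+\omega+\alpha\beta^2)\big).
\]
The left side is at least $\|P_{T+1}f\|_2^2$. Averaging over $s\in[0,T]$ and using Conditions \ref{cond:diss} and \ref{cond:smooth} gives
\[
\|P_{T+1}f\|_2^2\le\frac{C\Theta}{T}\|f\|_2^2+C\mathcal R .
\]
Take $T=2C\Theta$ and iterate, which is possible because $P_t\F\subset\F$.
\end{proof}

\section{Application to the Zig-Zag process}\label{sec:ZZ}

From now on $(P_t)$ is the semigroup of the canonical Zig-Zag process.

\begin{thm}\label{thm:main}
Let $0<r\le1/32$ and $\alpha\ge1$.
\begin{enumerate}
\item Suppose that Assumption \ref{ass} holds with $k\ge5$, and that \eqref{eq:wpi} holds for $(\alpha,r)$. Let $R\ge\sqrt\alpha$ satisfy $\pi(|x-x_0|_\infty>R)\le r$ for some $x_0$, and put
\[
\Lambda=\min\big\{1+\sup|\nabla U|_\infty^2,\ \log(dR\alpha/r)\big\}.
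\]
Then
\[
\xi(t)\le C_k\,d\,r\qquad\text{for all}\quad t\ge C_k\,\big(d^5\Lambda\,R\,\alpha\big)^{1+\frac3{k-4}}\log\frac1r .
\]
\item Suppose only that Assumption \ref{ass} holds with $k=2$, and that $\pi$ satisfies the Poincar\'e inequality $\Var_\pi(g)\le\alpha\,\pi(|\nabla g|^2)$. Then
\[
\xi(t)\le r\qquad\text{for all}\quad t\ge C\,d^6\alpha^{5/2}\log^4(d\alpha/r).
\]
\end{enumerate}
\end{thm}

In stationarity the mean number of flips per unit time is at most $d/2$, by Lemma \ref{lem:score}. So (b) also gives a polynomial bound on the expected number of flips from a warm start. We do not claim that the exponent $5/2$ in (b) is optimal.

\begin{cor}\label{cor:rates}
Let $U$ be regular. Then $\xi(t)\to0$. Moreover, the following hold.
\begin{enumerate}
\item If \eqref{eq:wpi} holds with $\alpha(r)=O(r^{-\tau})$ as $r\to0$, where $\tau>0$, then $\xi(t)=O(t^{-q})$ for every $q<2/(3\tau)$.
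\item If $\nabla U$ is bounded and \eqref{eq:wpi} holds with $\alpha(r)=O(\log^a(1/r))$, where $a\ge0$, then $\xi(t)=O(\exp(-t^q))$ for every $q<2/(3a+4)$.
\item If (a) applies with $\tau<2/3$ and $Z_0\sim\mu$, then $t^{-1/2}\int_0^t(f(Z_s)-\mu(f))\dif s$ converges in law to a centred, possibly degenerate, Gaussian for every bounded measurable $f$.
\end{enumerate}
\end{cor}

Define $\xi_{\mathrm L}$ in the same way as $\xi$ for the overdamped Langevin diffusion, whose Dirichlet form is $\pi(|\nabla g|^2)$. The \emph{polynomial order} of the Zig-Zag process is $q_{\mathrm Z}=\sup\{q\ge0:\xi(t)=O(t^{-q})\}$, and $q_{\mathrm L}$ is defined likewise from $\xi_{\mathrm L}$.

\begin{cor}\label{cor:compare}
For every regular potential, $\frac23\,q_{\mathrm L}\le q_{\mathrm Z}\le2\,q_{\mathrm L}$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Fix $k\ge5$ and dilate so that Assumption \ref{ass} holds. This only changes constants. Since $U$ is locally bounded, for every $r>0$ the inequality \eqref{eq:wpi} holds with some finite $\alpha(r)$ \cite[Theorem 3.1]{RW}. By Lemma \ref{lem:tail}, Theorem \ref{thm:main}(a) applies with
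\[
\alpha=\alpha(r/(9d)),\qquad R=2\sqrt\alpha\,\lceil\log_2(9d/r)\rceil .
\]
Hence $\xi(t)\to0$. As $k$ is arbitrary, for each $\varepsilon>0$ the time in Theorem \ref{thm:main}(a) can be made $O(r^{-3\tau/2-\varepsilon})$ in case (a), and $O(\log^{3a/2+2+\varepsilon}(1/r))$ in case (b). Inverting these bounds proves (a) and (b).

For (c) we use the Maxwell--Woodroofe theorem \cite{MW} in its continuous-time form \cite{Toth}. For a stationary ergodic Markov process and a centred $f\in\mathrm L^2(\mu)$, it gives the central limit theorem provided that $\int_1^\infty t^{-3/2}\|\int_0^tP_sf\dif s\|_2\dif t<\infty$. This holds because $\xi(t)=O(t^{-q})$ for some $q>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
The spectral theorem gives \eqref{eq:wpi} for the pair $(2t,\xi_{\mathrm L}(t))$. So $\xi_{\mathrm L}(t)=O(t^{-q})$ allows $\alpha(r)=O(r^{-1/q})$, and the first inequality follows from Corollary \ref{cor:rates}(a).

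For a bounded Lipschitz function $g$ of $x$ alone, stationarity gives
\[
\|P_tg-g\|_2\le t\|v\cdot\nabla g\|_2=t\,\pi(|\nabla g|^2)^{1/2}.
\]
Thus \eqref{eq:wpi} holds for the pair $(2t^2,2\xi(t))$, and $\xi(t)=O(t^{-q})$ allows $\alpha(r)=O(r^{-2/q})$. Gronwall's lemma gives $\xi_{\mathrm L}(t)\le e^{-2t/\alpha(r)}+r$, so $q_{\mathrm L}\ge q/2$.
\end{proof}

The rest of this section proves Theorem \ref{thm:main}. We fix parameters as in Condition \ref{cond:wpi}, together with $f\in\F$ and $T\ge1$.

\subsection{Checking Condition \ref{cond:diss}}

Conditioning on the first flip gives, for $t\ge0$ with $s+t\le T+1$,
\[
u_s(x,v)=p(t)\,u_{s+t}(x+tv,v)+\int_0^tp(t')\sum_j\lambda_j(x+t'v,v)\,u_{s+t'}(x+t'v,F_jv)\dif t',
\]
where $p(t)=\exp(-\int_0^t\sum_j\lambda_j(x+t'v,v)\dif t')$. Hence $u$ is absolutely continuous along straight flights, and
\begin{equation}\label{eq:flight}
\frac{\mathrm d}{\mathrm dt}u_{s+t}(x+tv,v)=-\sum_j(\lambda_j\Delta_ju_{s+t})(x+tv,v).
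\end{equation}
The bounded martingale $u_{s+t}(Z_t)$ therefore has finite variation and jumps only at flips. Its predictable quadratic variation is
\begin{equation}\label{eq:bracket}
\int_0^t\sum_j\lambda_j(\Delta_ju_{s+t'})^2(Z_{t'})\dif t'\le\int_0^t\D u_{s+t'}(Z_{t'})\dif t'.
\end{equation}
Since $\lambda_j(x,v)+\lambda_j(x,F_jv)=|U_j(x)|$, the $\mu$-mean of the integrand on the left is $\frac12\mu(\D u_{s+t'})$. Taking $Z_0\sim\mu$, we get
\begin{equation}\label{eq:diss}
\int_{-1}^{T+1}\mu(\D u_s)\dif s=2\big(\|f\|_2^2-\|P_{T+2}f\|_2^2\big)\le2\|f\|_2^2 .
\end{equation}
As $T$ is arbitrary, Condition \ref{cond:diss} holds.

\subsection{Checking Condition \ref{cond:smooth}: oscillation on segments}

Fix a coordinate $i$ and write $z^\theta=z+\theta e_i$. For $0<\rho\le h$ let $\m_\rho$ be the uniform probability on $[-\rho,\rho]$. We measure the oscillation of $u_s$ on the segment $\{z^\theta:|\theta|\le\rho\}$ in two ways:
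\begin{align*}
G_\rho(s,z)^2&=\inf\Big\{\int_I(u_s(z^\theta)-c)^2\dif\m_\rho(\theta):\ c\in\R,\ \m_\rho(I)\ge\tfrac78\Big\},\\
G^*_\rho(s,z)^2&=\int(u_s(z^\theta)-u_s(z))^2\dif\m_\rho(\theta).
\end{align*}
The quantity $G_\rho$ is the distance from the profile $\theta\mapsto u_s(z^\theta)$ to a fixed subset of $\mathrm L^2(\m_\rho)$ which contains $0$. It is therefore measurable. Both $G=G_\rho$ and $G=G^*_\rho$ satisfy $0\le G\le1$ and
\begin{align}
G(s,z)&\le|u_s(z)|+\|u_s(z^\cdot)\|_{\mathrm L^2(\m_\rho)},\label{eq:size}\\
G(s,z)&\le G(s',z')+|e(0)|+\|e\|_{\mathrm L^2(\m_\rho)},\label{eq:lip}
\end{align}
where $e(\theta)=u_s(z+\theta e_i)-u_{s'}(z'+\theta e_i)$.

Put $\eta=\sqrt d\,h\le1$ and $\rho_n=2^{-n}h$. Let $N$ be the least non-negative integer with $2^{-N}\le\eta^{k-2}$, and define
\begin{equation}\label{eq:S}
S_i=4\Big(G^*_{\rho_N}+\sum_{n=0}^NG_{\rho_n}\Big).
\end{equation}

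\begin{lem}\label{lem:telescope}
The function $S_i$ satisfies \eqref{eq:pointwise}.
\end{lem}

\begin{proof}
Let $H,H'$ be intervals with $|H\cap H'|\ge\frac12\max(|H|,|H'|)$. Let $I\subset H$ and $I'\subset H'$ each have relative measure at least $7/8$. Then $|I\cap I'|\ge\frac14\max(|H|,|H'|)$. For any function $\psi$ and constants $c,c'$, the triangle inequality in $\mathrm L^2(I\cap I')$ gives
\begin{equation}\label{eq:overlap}
|c-c'|\le2\Big(\frac1{|H|}\int_I(\psi-c)^2\Big)^{1/2}+2\Big(\frac1{|H'|}\int_{I'}(\psi-c')^2\Big)^{1/2}.
\end{equation}
Take $\psi(\theta)=u_s(z^\theta)$. Choose constants $c_n(z)$ and sets which nearly attain the infimum defining $G_{\rho_n}(s,z)$. Up to arbitrarily small errors, \eqref{eq:overlap} gives
\begin{align*}
|u_s(z)-c_N(z)|&\le2(G^*_{\rho_N}+G_{\rho_N})(s,z),\\
|c_{n+1}(z)-c_n(z)|&\le2(G_{\rho_{n+1}}+G_{\rho_n})(s,z),\\
|c_0(z)-c_0(z^\theta)|&\le2G_h(s,z)+2G_h(s,z^\theta)\qquad(|\theta|\le h).
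\end{align*}
Sum the first two lines at $z$ and at $z^\theta$, and add the third.
\end{proof}

It remains to bound the $N+2$ terms in \eqref{eq:S}. In what follows $G$ is any one of them and $\rho$ is its scale. Define
\begin{align*}
\kappa_i(x)&=\sup_{|\theta|\le\rho}|U_i(x+\theta e_i)|,\\
\kappa_j(x)&=\sup_{|\theta|,|\theta'|\le\rho}|U_j(x+\theta e_i)-U_j(x+\theta'e_i)|\qquad(j\ne i),
\end{align*}
and $\kappa=\sum_j\kappa_j$. The Hessian bound gives $\kappa_j\le2\rho$ for $j\ne i$, and $\kappa\le|U_i|+2$.

\subsection{Checking Condition \ref{cond:smooth}: transporting a segment}

The next lemma replaces the unweighted integral of $G^2$ by one with weight $\kappa$, at the cost of a factor $R$. It needs no lower bound on $\kappa$. The reason is that a coordinate which does not flip spends a time of order at most $R$ in the box.

\begin{lem}\label{lem:transport}
We have
\[
\int_0^T\!\!\int_KG^2\dif\mu\dif s\le CR\Big(\|f\|_2^2+\beta T+\int_0^T\!\!\int_\Omega\kappa\,G^2\dif\mu\dif s\Big).
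\]
\end{lem}

\begin{proof}
Let $\zeta_i$ be the time of the first flip of the $i$th velocity. For $t<\zeta_i$ we have $X_0^i=X_t^i-tV_t^i$. So for measurable $H\ge0$, stationarity gives
\begin{multline}\label{eq:occupation}
\int_{\{|x_i|\le4R\}}\int_0^\infty\Ex_z[H(Z_t);t<\zeta_i]\dif t\dif\mu(z)\\
\le\int_\E H(x,v)\int_0^\infty\mathbf 1\{|x_i-tv_i|\le4R\}\dif t\dif\mu(x,v)\le8R\,\mu(H).
\end{multline}

Now fix $s\in[0,T)$ and $z\in K$. For $|\theta|\le\rho$ let $Z^\theta$ be the process started at $z^\theta$. Drive all these processes by the same Poisson measures, and put $Z=Z^0$. Set $\underline\lambda_i=0$, and $\underline\lambda_j(z)=\inf_{|\theta|\le\rho}\lambda_j(z^\theta)$ for $j\ne i$. For every $j$, at every point of $\E$,
\[
\underline\lambda_j(z)\le\lambda_j(z^\theta)\le\underline\lambda_j(z)+\kappa_j(x).
\]
Let $\zeta$ be the first time $t$ at which some $\mathsf N_j$ has an atom $(t,y)$ with
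\[
\underline\lambda_j(Z_{t-})<y\le\underline\lambda_j(Z_{t-})+\kappa_j(X_t).
\]
This stopping time has intensity $\kappa(X_t)$. Before $\zeta$, each atom flips either all the processes or none of them. Hence $Z^\theta_t=Z_t+\theta e_i$ for $t<\zeta$, and none of the processes flips its $i$th velocity before $\zeta$.

Let $\sigma=\min(\zeta,T-s)$, and apply \eqref{eq:lip} with $(s',z')=(s+\sigma,Z_{\sigma-})$. Then $-e(\theta)$ is the increment of the martingale $u_{s+t}(Z^\theta_t)$ between times $0$ and $\sigma-$. By Doob's inequality and \eqref{eq:bracket},
\[
\Ex\,e(\theta)^2\le4\,\Ex_{z^\theta}\int_0^{\min(\zeta_i,T-s)}\D u_{s+t}(Z_t)\dif t .
\]
By the compensation formula,
\begin{multline*}
\Ex\,G(s+\sigma,Z_{\sigma-})^2\le\Ex_z\int_0^{\min(\zeta_i,T-s)}(\kappa G^2)(s+t,Z_t)\dif t\\
+\Ex_z\big[G(T,Z_{T-s})^2;T-s<\zeta_i\big].
\end{multline*}
We integrate these two bounds over $s\in[0,T)$ and $z\in K$. In the first, \eqref{eq:shift} removes the translation by $\theta$. In the time integrals we take $s+t$ as a new variable, and in the last term we put $t=T-s$. Then \eqref{eq:occupation} applies to each term, and gives
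\[
\int_0^T\!\!\int_KG^2\dif\mu\dif s\le CR\Big(\int_0^T\mu\big(\D u_s+\kappa\,G(s,\cdot)^2\big)\dif s+\mu\big(G(T,\cdot)^2\big)\Big).
\]
The dissipation is bounded by \eqref{eq:diss}. By \eqref{eq:size} and \eqref{eq:shift}, $\mu(G(T,\cdot)^2)\le C\|f\|_2^2+\beta^2$. Finally, Lemma \ref{lem:score}(a) gives $\int_{\Omega^c}\kappa G^2\dif\mu\le\int_{\Omega^c}(|U_i|+2)\dif\pi\le3\beta$.
\end{proof}

\subsection{Checking Condition \ref{cond:smooth}: the local estimate}

We first show that two flips of $v_j$ produce a translation in the direction $e_j$. For $z=(x,v)$ and $|b|\le2h$, put
\[
m_j(z,b)=\min\big\{|U_j(x)|,\ |U_j(x-\tfrac12v_jb\,F_jv)|\big\}.
\]

\begin{lem}\label{lem:move}
For every $j$ and every $|b|\le2h$,
\[
\int_0^T\!\!\int_{\{|\nabla U|_\infty\le B+4\}}m_j(z,b)\,\big(u_s(z+be_j)-u_s(z)\big)^2\dif\mu(z)\dif s\le C\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $t_0=-v_jb/2$ and $x'=x+t_0F_jv$. Then $|t_0|\le h$ and $x'-t_0v=x+be_j$. Consider the five values
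\[
u_s(x,v),\quad u_s(x,F_jv),\quad u_{s+t_0}(x',F_jv),\quad u_{s+t_0}(x',v),\quad u_s(x+be_j,v).
\]
The first and third steps are flips. Their squares, multiplied by $m_j(z,b)$, are at most $\D u_s(x,v)$ and $\D u_{s+t_0}(x',v)$ respectively.

The second and fourth steps are straight flights, one of them run backwards in time. By Lemma \ref{lem:score}(b) and the Cauchy--Schwarz inequality, the square of the right side of \eqref{eq:flight} is at most $8dB\,\D u_{s+t}$ along these flights. We also have $m_j(z,b)\le5B$ and $dB^2h^2\le1$. So the squares of these two steps, multiplied by $m_j(z,b)$, sum to at most
\[
\frac Ch\int_{-h}^h\big[\D u_{s+t}(x+tF_jv,F_jv)+\D u_{s+t}(x+be_j+tv,v)\big]\dif t .
\]
For fixed $v$ and $t$, each position above is a fixed translate of $x$ by at most $3h$ in the maximum norm. All times lie in $[-1,T+1]$. The claim follows from \eqref{eq:shift} and \eqref{eq:diss}.
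\end{proof}

We shall use two facts about a real polynomial $\Pi$ of degree at most $k$.
\begin{itemize}
\item[(P1)] In one variable, $\rho|\Pi'(0)|\le k^2\sup_{[-\rho,\rho]}|\Pi|$. This is Markov's inequality.
\item[(P2)] On a cube in $\R^3$, we have $|\Pi|\ge c_k\sup|\Pi|$ outside a subset of relative measure at most $1/200$.
\end{itemize}
Fact (P2) follows by compactness. If it failed, some sequence of normalized polynomials would converge to a non-zero polynomial which vanishes on a set of positive measure.

\begin{lem}\label{lem:local}
We have
\[
\int_0^T\!\!\int_\Omega\kappa\,G^2\dif\mu\dif s\le C_kd\,\|f\|_2^2+C_kd\,\eta^{k-1}\int_0^T\!\!\int_\Omega G^2\dif\mu\dif s .
\]
\end{lem}

\begin{proof}
Let $\Omega_j=\Omega\cap\{\kappa_j>A_k\eta^{k-1}\}$, where $A_k\ge4$ is a large constant depending only on $k$. It is enough to prove, for each $j$, that
\begin{equation}\label{eq:localj}
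\int_0^T\!\!\int_{\Omega_j}\kappa_jG^2\dif\mu\dif s\le C_k\|f\|_2^2 .
\end{equation}

\emph{The case $G=G^*_{\rho_N}$.} Here $\sqrt d\,\rho\le\eta^{k-1}$, so $\Omega_j$ is empty for $j\ne i$. On $\Omega_i$ the Hessian bound gives $m_i(z,\theta)\ge\kappa_i-2\sqrt d\,\rho\ge\kappa_i/2$ for all $|\theta|\le\rho$. Thus \eqref{eq:localj} follows by averaging Lemma \ref{lem:move} over $b=\theta$.

\emph{The case $G=G_\rho$.} For $(\theta,\theta',b)\in[-\rho,\rho]^3$, join $z^\theta$ to $z^{\theta'}$ through the points
\[
z^\theta,\qquad z^\theta+be_j,\qquad z^{\theta'}+be_j,\qquad z^{\theta'} .
\]
The weight of this path is
\[
m(z;\theta,\theta',b)=\min\big\{m_j(z^\theta,b),\ m_i(z^\theta+be_j,\theta'-\theta),\ m_j(z^{\theta'},b)\big\}.
\]
If $z\in\Omega$, all four points lie in $\{|\nabla U|_\infty\le B+4\}$. Apply \eqref{eq:shift} and Lemma \ref{lem:move} to each of the three legs. For fixed $(\theta,\theta',b)$ this gives
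\begin{equation}\label{eq:path}
\int_0^T\!\!\int_\Omega m(z;\theta,\theta',b)\big(u_s(z^\theta)-u_s(z^{\theta'})\big)^2\dif\mu\dif s\le C\|f\|_2^2 .
\end{equation}
We claim that for each $z=(x,v)\in\Omega_j$,
\begin{equation}\label{eq:claim}
\m_\rho^{\otimes3}\big\{(\theta,\theta',b):m(z;\theta,\theta',b)<c_k\kappa_j(x)\big\}\le\tfrac1{32}.
\end{equation}

The weight $m$ is the minimum of six numbers: four values of $|U_j|$ from the outer legs and two values of $|U_i|$ from the middle leg. Each is evaluated at a point $x+y$, where $y$ is linear in $(\theta,\theta',b)$ and $|y|\le3\eta$. Let $\tilde U$ be the Taylor polynomial of $U$ at $x$ of degree $k-1$. Then
\begin{equation}\label{eq:taylor}
|\nabla U(x+y)-\nabla\tilde U(x+y)|\le(3\eta)^{k-1}\le3^{k-1}\kappa_j(x)/A_k\qquad(|y|\le3\eta).
\end{equation}
Replacing $U$ by $\tilde U$ turns the six numbers into the absolute values of six polynomials in $(\theta,\theta',b)$. We show that each of these has supremum at least $\kappa_j/(4k^2)$, provided $A_k$ is large.

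Suppose $j=i$. At $b=0$ and $\theta'=\theta$ all six reduce to $|\partial_i\tilde U(x+\theta e_i)|$. By \eqref{eq:taylor} its supremum is at least $\kappa_i/2$.

Suppose $j\ne i$. By \eqref{eq:taylor}, the function $\theta\mapsto\partial_j\tilde U(x+\theta e_i)$ oscillates by at least $\kappa_j/2$ on $[-\rho,\rho]$. At $b=0$ the four outer polynomials reduce to this function of $\theta$ or of $\theta'$, so their suprema are at least $\kappa_j/4$. The mean value theorem also gives a point $\theta_0\in[-\rho,\rho]$ with
\[
\rho\,|\partial_i\partial_j\tilde U(x+\theta_0e_i)|\ge\kappa_j/4 .
\]
At $\theta=\theta'=\theta_0$ the two middle polynomials reduce to $b\mapsto\partial_i\tilde U(x+\theta_0e_i+be_j)$. The derivative of this function at $0$ is the same mixed partial derivative. By (P1) their suprema are at least $\kappa_j/(4k^2)$.

Now apply (P2) to the six polynomials, and take $A_k$ so large that the error in \eqref{eq:taylor} is at most half of the resulting lower bound. This proves \eqref{eq:claim}, since $6/200<1/32$.

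By \eqref{eq:claim}, for at least three quarters of the pairs $(\theta',b)$ the set $I=\{\theta:m\ge c_k\kappa_j\}$ has $\m_\rho(I)\ge7/8$. For such a pair, use this set and the constant $c=u_s(z^{\theta'})$ in the definition of $G_\rho$. Averaging over the pairs gives
\[
\kappa_j(x)\,G_\rho(s,z)^2\le C_k\int m(z;\theta,\theta',b)\big(u_s(z^\theta)-u_s(z^{\theta'})\big)^2\dif\m_\rho^{\otimes3}.
\]
Together with \eqref{eq:path}, this proves \eqref{eq:localj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Insert Lemma \ref{lem:local} into Lemma \ref{lem:transport}, and use $\int_\Omega G^2\dif\mu\le\int_KG^2\dif\mu+\omega$. There is $c_k\in(0,1]$ such that, if
\begin{equation}\label{eq:small}
dR\,\eta^{k-1}\le c_k,
\end{equation}
then the integral over $K$, which is finite, can be absorbed into the left side. We obtain
\[
\int_0^T\!\!\int_KG^2\dif\mu\dif s\le C_kdR\big(\|f\|_2^2+(\beta+\eta^{k-1}\omega)T\big).
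\]
Sum over the terms of \eqref{eq:S} and over $i$. In view of Lemma \ref{lem:telescope}, Condition \ref{cond:smooth} holds with $M=C_kd^2(N+2)^2R$ and $\gamma=\beta+\eta^{k-1}\omega$. Recall that $h=\eta/\sqrt d$. So whenever $\eta\le1/(\sqrt dB)$ satisfies \eqref{eq:small}, Theorem \ref{thm:abstract} applies with
\begin{equation}\label{eq:final}
\Theta=C_k\,d^4(N+2)^2R\,\alpha\,\eta^{-2},\qquad\mathcal R\le\Theta\,\eta^{k-1}\omega+2\Theta\beta+d(r+\omega).
\end{equation}

(a) Translate so that $x_0=0$. Then $\omega\le r$. With $c_k$ as in \eqref{eq:small}, choose
\[
B^2=200\Lambda,\qquad J=d^5B^2R\alpha,\qquad\eta=c_kJ^{-1/(k-4)}/(\sqrt dB).
\]
Both requirements on $\eta$ are met. Since $N+2\le C_k\log(2/\eta)\le C_k\log J$, we have
\[
\Theta\le C_kJ^{1+3/(k-4)},\qquad\Theta\,\eta^{k-1}\le C_kd^4R\alpha\,\eta^{k-4}\le C_k .
\]
If $\Lambda=1+\sup|\nabla U|_\infty^2$, then $\beta=0$. Otherwise $e^\Lambda=dR\alpha/r$. In that case $\Theta\le C_kJ^4\le C_k\Lambda^4e^{20\Lambda}$, while $\beta\le\sqrt{2d}\,e^{-50\Lambda}$ by Lemma \ref{lem:score}(a). In both cases $\Theta\beta\le C_kr$. Hence $\mathcal R\le C_kdr$, and (a) follows.

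(b) Here $k=2$, so $N=0$. Condition \ref{cond:wpi} holds with $0$ in place of $r$, so the term $dr$ is absent from \eqref{eq:final}. Translate so that all the medians $\bar x_i$ vanish. Put $L=\log(d\alpha/r)$, and choose
\[
R=B=C_0\sqrt\alpha\,L,\qquad\eta=c_2/(dR).
\]
Both requirements on $\eta$ are met, and $\Theta=CC_0^3d^6\alpha^{5/2}L^3$. Lemmas \ref{lem:tail} and \ref{lem:score} give $\omega\le2d\,2^{-C_0L/2}$ and $\beta\le\sqrt{2d}\,e^{-C_0^2L^2/4}$. For a large universal $C_0$, the term $C\mathcal R$ in Theorem \ref{thm:abstract} is thus at most $r/2$. This proves (b). \qed

\section{Examples}

We first apply the upper bounds, and then show that they are optimal over the class of targets considered.

\begin{example}[Example \ref{ex:targets} continued]
For the Student target (a), the inequality \eqref{eq:wpi} holds with $\alpha(r)=O(r^{-2/p})$ \cite{CGGR}. So in every dimension $\xi(t)=O(t^{-q})$ for all $q<p/3$, and bounded observables satisfy a central limit theorem when $p>3$.

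For the target (b), it holds with $\alpha(r)=O(\log^{2/\delta-2}(1/r))$ \cite{CGGR}. So $\xi(t)=O(\exp(-t^q))$ for all $q<\delta/(3-\delta)$. This covers the range $\delta\le1$ which is excluded in \cite{BRZ}.
\end{example}

These bounds use only regularity and \eqref{eq:wpi}, and a particular target may converge faster. The next theorem shows that no better exponents follow from this information. It is proved in Appendix \ref{app}.

\begin{thm}\label{thm:sharp}
Let $d\ge2$. For each $\tau>0$ there is a regular potential with bounded gradient which satisfies (a), and for each $a\ge0$ there is one which satisfies (b). The constants here depend on the potential.
\begin{enumerate}
\item \eqref{eq:wpi} holds with $\alpha(r)=O(r^{-\tau})$, and $\xi(t)\ge c\,t^{-2/(3\tau)}$ for all large $t$.
\item \eqref{eq:wpi} holds with $\alpha(r)=O(\log^a(1/r))$, and $\xi(t)\ge\exp(-C\,t^{2/(3a+4)})$ for all large $t$.
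\end{enumerate}
\end{thm}

When $a=0$, the target in (b) satisfies a Poincar\'e inequality. With any constant positive refreshment rate the Zig-Zag process then converges exponentially \cite[Theorem 2]{ADW}. Without refreshment its rate is $\exp(-t^{1/2+o(1)})$. Table \ref{tab} summarizes the exponents.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
$\alpha(r)$ & $r^{-\tau}$ & $\log^a(1/r)$\\
form of the rate & $t^{-q}$ & $\exp(-t^q)$\\
\hline\hline
overdamped Langevin \cite{RW} & $1/\tau$ & $1/(a+1)$\\
\hline
refreshed PDMPs, bound of \cite{ADW} & $1/(2\tau)$ & $1/(2a+1)$\\
\hline
canonical Zig-Zag, exact worst case & $2/(3\tau)$ & $2/(3a+4)$\\
\hline
\end{tabular}
\caption{The exponent $q$ guaranteed by \eqref{eq:wpi}, up to an arbitrarily small loss, for regular potentials with bounded gradient. The last row is optimal for $d\ge2$.}\label{tab}
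\end{table}

\begin{example}[Both constants in Corollary \ref{cor:compare} are attained]
The target of Theorem \ref{thm:sharp}(a) has $q_{\mathrm L}\ge1/\tau$ and $q_{\mathrm Z}\le2/(3\tau)$. Hence $q_{\mathrm Z}=\frac23q_{\mathrm L}$.

For the one-dimensional Student target, Vasdekis and Roberts \cite{VR} show that for each $q<p$ the total variation distance of $P_t(z,\cdot)$ from $\mu$ is $O(e^{U(x)}t^{-1-q}+t^{-q})$, uniformly in $z$. Truncating this bound at $1$, squaring and integrating gives $q_{\mathrm Z}\ge p$. On the other hand, Lemma \ref{lem:tail} rules out $\alpha(r)=O(r^{-\tau})$ with $\tau<2/p$, so $q_{\mathrm L}\le p/2$. Hence $q_{\mathrm Z}=2q_{\mathrm L}$.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app}

It is enough to take $d=2$. Indeed, we may add independent coordinates with potential $\sqrt{1+x_j^2}$. This preserves the order of $\alpha$ by tensorization of the variance. It does not decrease $\xi$, because the process factorizes.

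For (a), put $\delta=0$, $p=2/\tau$ and $\Phi(\rho)=(2+p)\log(1+\rho)$. For (b), put $\delta=2/(a+2)$ and $\Phi(\rho)=(1+\rho)^\delta$. In both cases let
\[
U^0(x)=\Phi(|x|_1),\qquad W(x)=(1+|x|_1)^{1-\delta}.
\]
In this appendix constants may depend on $\Phi$. We shall flatten $U^0$ on a sequence of terraces, and place on each terrace four mirrors which support a periodic orbit.

\subsection{The potential}

Let $\vartheta$ be a smooth even probability density supported in $[-1,1]$, and let $\Psi=(\cdot)_+*\vartheta$. Let $D$ be a random variable with $\mathbb P(D>y)=e^{-\Psi(y)}$. Since $y_+\le\Psi(y)\le(y+1)_+$, its mean $\bar D$ lies in $[0,1]$. Its variance is finite and positive.

Fix a large constant $w_0\ge20$. For every $A=4^n\ge100w_0$, put
\[
w=\max\{w_0,A^{1-\delta}/100\}\le A/100 .
\]
Define $\tilde\Phi$ to equal $\Phi(4A)$ on each interval $|\rho-4A|\le15w$, to equal $\Phi$ outside the disjoint intervals $|\rho-4A|<30w$, and to be linear in between. On these intervals $w\Phi'$ is bounded. So $\tilde\Phi$ is Lipschitz and $\tilde\Phi-\Phi$ is bounded.

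For each $A$ use the coordinates $y=x-(2A,-2A)$. Then $|x|_1=4A+y_1-y_2$ when $|y|_\infty\le2A$. The \emph{mirrors} are the four axis-parallel squares $Q$ of half-side $w$ whose centres $o_Q$ have $y$-coordinates
\[
\pm(A-\bar D+w,\ A-8w),\qquad\pm(A-8w,\ A-\bar D+w).
\]
The concentric squares $2Q$ of half-side $2w$ are pairwise disjoint. They lie in the terrace $|y_1-y_2|\le15w$, and $W$ is comparable to $w$ on them. Set
\[
U^1(x)=\tilde\Phi(|x|_1)+\sum_Q(w-|x-o_Q|_\infty)_+,\qquad U=U^1*(\vartheta\otimes\vartheta)+\text{constant},
\]
where the sum runs over the mirrors of all terraces, each with its own $w$, and the constant normalizes $e^{-U}$. The function $U^1$ is Lipschitz. Hence $U-U^1$ is bounded, and all derivatives of $U$ of order at least one are bounded.

\subsection{The weak Poincar\'e inequality}

We show that, for $\hat U=U^0$, $U^1$ and $U$ in turn, every bounded locally Lipschitz $g$ satisfies
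\begin{equation}\label{eq:hardy}
\inf_{g_0\in\R}\int(g-g_0)^2W^{-2}e^{-\hat U}\dif x\le C\int|\nabla g|^2e^{-\hat U}\dif x .
\end{equation}

Let $\rho=|x|_1$ and $Y=\rho^{\delta-2}x$. Outside a large ball we have $|Y|\le C/W$ and
\[
-\operatorname{div}(Ye^{-U^0})=\rho^{\delta-2}(\rho\Phi'(\rho)-\delta)e^{-U^0}\ge cW^{-2}e^{-U^0}.
\]
If $g$ vanishes on that ball, multiply by $g^2$, integrate by parts and apply the Cauchy--Schwarz inequality. This gives \eqref{eq:hardy} for $U^0$ with $g_0=0$. For general $g$, subtract its mean over a larger ball, multiply by a cut-off, and use the Poincar\'e inequality on the larger ball.

Next consider $U^1$. Inside each mirror, replace $g$ by a Lipschitz extension $\tilde g$ of its restriction to the frame $2Q\setminus Q$, chosen so that
\[
\int_Q|\nabla\tilde g|^2\le C\int_{2Q\setminus Q}|\nabla g|^2 .
\]
The constant is the same for all mirrors by scaling, and truncation keeps $\tilde g$ bounded. Apply \eqref{eq:hardy} for $U^0$ to $\tilde g$. The oscillation of $U^0$ on each $2Q$ is bounded, and $U^1-U^0$ is bounded outside the mirrors. We thus obtain \eqref{eq:hardy} for $U^1$, for some $g_0$, with the mirrors omitted from the left side.

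For $x\in Q$, let $e=\pm e_1$ point away from the centre of $Q$. Then $x+we\in2Q\setminus Q$ for almost every $x$, and $U^1$ is non-increasing along the segment from $x$ to $x+we$. Hence
\[
\big((g-g_0)^2e^{-U^1}\big)(x)\le2\big((g-g_0)^2e^{-U^1}\big)(x+we)+2w\int_0^w\big(|\nabla g|^2e^{-U^1}\big)(x+te)\dif t .
\]
Integrate over $Q$, divide by $w^2$ and sum over the mirrors. This completes the proof of \eqref{eq:hardy} for $U^1$. It then holds for $U$, which is a bounded perturbation of $U^1$.

We may take $g_0$ between $\inf g$ and $\sup g$. So for every $\rho>0$,
\[
\Var_\pi(g)\le C(1+\rho)^{2-2\delta}\pi(|\nabla g|^2)+\pi(|x|_1>\rho)\|g\|_\osc^2 .
\]
The tail probability is $O(\rho^{-p})$ in case (a) and $O(e^{-\rho^\delta/2})$ in case (b). This gives $\alpha(r)=O(r^{-2/p})$ and $\alpha(r)=O(\log^{2/\delta-2}(1/r))$ respectively, as required.

\subsection{The trap}

Fix a terrace. Let $\bar y(t)$ be the billiard trajectory in $[-A,A]^2$ which starts at $(4w,-4w)$ with velocity $(1,1)$. It runs round the rectangle with vertices $\pm(A,A-8w)$ and $\pm(A-8w,A)$. Let $\mathcal O$ be the set of points within distance $w/4$ of this orbit in the maximum norm. We claim that on $\mathcal O$,
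\begin{equation}\label{eq:product}
U=\text{constant}+\Psi(|y_1|-A+\bar D)+\Psi(|y_2|-A+\bar D).
\end{equation}
Indeed, the unit neighbourhood of $\mathcal O$ lies in the terrace. Consider a point of this neighbourhood with $y_1\ge A-\bar D$. It satisfies
\[
y_1-A+\bar D\le w/4+2,\qquad|y_2-(A-8w)|\le w/2+3 .
\]
The sum of these two bounds is at most $w$. So throughout the neighbourhood, the mirror centred at $(A-\bar D+w,A-8w)$ contributes exactly $(y_1-A+\bar D)_+$ to $U^1$. The other three mirrors are symmetric, and convolution gives \eqref{eq:product}.

Start the process with $v=(1,1)$ and $|y-\bar y(0)|_\infty\le w/16$. These initial states form a set of $\mu$-measure at least $cw^2e^{-\Phi(4A)}$. Until it leaves $\mathcal O$, the process coincides with the Zig-Zag process for the product potential \eqref{eq:product}. The two coordinates of the latter are independent. Each makes its $l$th turn at $|y_j|=A+D_l-\bar D$, where the $D_l$ are independent copies of $D$. After this turn it follows the line containing the corresponding piece of $\bar y_j$, with the time lag
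\[
\Sigma_l=\Sigma_0+2\sum_{l'=1}^l(D_{l'}-\bar D),\qquad|\Sigma_0|\le w/16 .
\]
The process therefore stays in $\mathcal O$ up to time $t$ if, for both coordinates, $|\Sigma_l|<w/4$ for all $l\le t/A+2$.

Now apply Donsker's theorem, taking $w_0$ large enough. From any point of $[-w/16,w/16]$, with probability at least $c$, the walk $\Sigma$ stays in $(-w/4,w/4)$ for $\lceil w^2\rceil$ steps and ends in $[-w/16,w/16]$. By the Markov property,
\[
P_t\mathbf 1_{\mathcal O}\ge c\exp\big(-Ct/(Aw^2)\big)
\]
on our set of initial states. We also have $\pi(\mathcal O)\le CAw\,e^{-\Phi(4A)}$. Testing with $f=\mathbf 1_{\mathcal O}-\pi(\mathcal O)$ gives
\[
\xi(t)\ge cw^2e^{-\Phi(4A)}\Big(c\,e^{-Ct/(Aw^2)}-CAw\,e^{-\Phi(4A)}\Big)_+^2 .
\]

In case (a), take $t=A^3$. For large $A$ we get $\xi(t)\ge cA^{-p}=c\,t^{-2/(3\tau)}$.

In case (b), take $t=c'A^{3-\delta}$, where $c'$ is so small that $Ct/(Aw^2)\le A^\delta/2$. For large $A$ we get
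\[
\xi(t)\ge\exp(-CA^\delta)\ge\exp\big(-Ct^{\delta/(3-\delta)}\big),\qquad\frac\delta{3-\delta}=\frac2{3a+4}.
\]

In both cases these times form a geometric sequence as $A=4^n$ varies. Since $\xi$ is non-increasing, the bounds extend to all large $t$. \qed

\end{document}
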